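\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\newcommand{\cD}{{\cal D}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cB}{{\cal B}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}

\begin{document}

\begin{center}
{\Large\bf Rescattering and CP violation\\[4pt] in decays of charmed baryons}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}

\begin{abstract}\noindent
The tensor invariant approach to charmed baryons describes two-body decays
with a single weak phase. We determine how much CP violation is possible once
the second weak phase, final states of any multiplicity and the complete strong
rescattering are included. The answer depends on one inclusive number $\cD$,
given by the Jarlskog invariant and a $2\times2$ matrix of inclusive widths.
The mean square of the rate and shape asymmetries over all singly Cabibbo
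suppressed modes is at most $\cD^2$. It is also at least $(1-r)\cD^2/2$, where
$1-r$ measures how strongly the modes scatter into each other. Both bounds are
exact and optimal. If only a block of the strong $S$ matrix is known, the
allowed asymmetries fill an explicit ellipsoid, so that the usual assumption of
a closed set of channels is not needed. These results are proved without a
hadronic model. With quark--hadron duality and $U$ spin as additional
assumptions, they limit the root mean square Dalitz plot asymmetry of
$\Xi_c^+\to pK^-\pi^+$ to about $3\times10^{-3}$. We close with open questions.
\end{abstract}

\newpage

\section{Introduction}
In their overview of heavy flavour physics~\cite{GCN}, Groote, Chatterjee and
Naeem describe nonleptonic two-body decays of charmed baryons by the expansion
\begin{equation}\label{seven}
{\cal M}_{fki}=\sum_{j=1}^7I^j_{fki}{\cal T}_j
\end{equation}
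in the tensor invariants $I^j$ of Ref.~\cite{GK}. They propose to extend it to
CP violation from rescattering and to three-body decays, and CP violation for
baryons heads their list of open questions. We treat both extensions here. We
do not discuss the doubly charmed states of Ref.~\cite{GCN}, for which LHCb has
since observed the $\Xi_{cc}^+$ at $3620\,{\rm MeV}/c^2$~\cite{LHCb}.

Existing treatments of rescattering in charm decays truncate the set of
channels. For baryons, He and Liu find asymmetries of order $10^{-3}$ in a
model with two-body intermediate states~\cite{HeLiu} (see also
Refs.~\cite{XSH,LaiWang}). The closest bound known to us is that of Pich,
Solomonidi and Vale Silva for $D$ mesons~\cite{PSV}. It assumes that $\pi\pi$
and $K\bar K$ scatter only into each other, and its authors note that the
resulting uncertainty is hard to estimate. The light-cone sum rule bound of
Ref.~\cite{MP} concerns individual $D^0$ modes. We keep all channels, and we
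obtain a lower bound as well as an upper bound.

Section~2 introduces the exact amplitudes and the number $\cD$. The upper bound
is derived in Section~3 and the lower bound in Section~4, where
Eq.~(\ref{main}) is our main result. In Section~5 we combine Eq.~(\ref{seven})
with partial knowledge of the $S$ matrix. Section~6 contains numerical
estimates and is the only part that needs dynamical assumptions. Open questions
are collected in Section~7.

\section{Decays of charmed baryons with exact rescattering}
We work to first order in the Fermi constant and to all orders in QCD, taken to
be invariant under C, P and T. Electromagnetic corrections and CP violation in
the mixing of final state kaons are left out. With $\lambda_q=V_{cq}^*V_{uq}$
and $\lambda_b=-\lambda_s-\lambda_d$, the Hamiltonian for singly Cabibbo
suppressed (SCS) decays reads
\begin{equation}
H=\lambda_sO_s+\lambda_dO_d+{\rm h.c.}
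\end{equation}
Here $O_q$ consists of the current--current operators for $c\to uq\bar q$ and
the penguin operators, all with real Wilson coefficients~\cite{BBL}. The
Jarlskog invariant is $\cJ=|\im(\lambda_s\lambda_d^*)|\ne0$.

Let the parent baryon have spin $1/2$, pointing along the $z$ axis in its rest
frame. Let $\cH$ be the space of all SCS hadronic final states with the same
four-momentum and angular momentum. The exact matrix elements
$\langle f,{\rm out}|O_q|B_c\rangle$ are the components of two vectors
$\psi_s,\psi_d\in\cH$. We absorb phase space factors, so that squared norms are
widths. The matrix
\begin{equation}
G_{qq'}=\langle\psi_q|\psi_{q'}\rangle,\qquad q,q'\in\{s,d\},
\end{equation}
is a sum over all final states and is therefore fully inclusive.

Let $\Theta$ be time reversal followed by a rotation by $\pi$ about the $y$
axis. This operator maps $\cH$ to itself, is antiunitary, obeys $\Theta^2=1$,
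and turns outgoing into incoming states. In an orthonormal basis of outgoing
states it acts as
\begin{equation}\label{theta}
\Theta v=Sv^*,\qquad S_{fg}=\langle f|\Theta g\rangle,
\end{equation}
where $S$ is the symmetric unitary matrix of strong scattering. Conversely,
every symmetric unitary $S$ defines such a $\Theta$. We call $v$ real if
$\Theta v=v$. Scalar products of real vectors are real numbers. With the usual
choice of phases, T invariance of $O_q$ means that $\psi_s$ and $\psi_d$ are
real. This is the multichannel form of Watson's theorem~\cite{Watson}. In
particular, $G$ is a real matrix.

Under CP the factors $\lambda_q$ are conjugated. Labelling the final states of
the antibaryon by their CP images, the two decays are described by the unit
vectors
\begin{equation}\label{psi}
\psi=\frac{\lambda_s\psi_s+\lambda_d\psi_d}{\sqrt\Gamma},\qquad
\bar\psi=\frac{\lambda_s^*\psi_s+\lambda_d^*\psi_d}{\sqrt\Gamma}=\Theta\psi,
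\end{equation}
where $\Gamma=\lambda^\dagger G\lambda$ is the total nonleptonic SCS width. We
fix the irrelevant common phase of $\lambda_s$ and $\lambda_d$ by
$F=\langle\bar\psi|\psi\rangle\ge0$. The determinant of the linear
map~(\ref{psi}) has modulus $2\cJ/\Gamma$. Comparing the Gram determinants of
the two pairs of vectors, one obtains
\begin{equation}\label{D}
\cD:=\sqrt{1-F^2}=\frac{2\cJ}\Gamma\sqrt{G_{ss}G_{dd}-G_{sd}^2}.
\end{equation}
The approximation $\lambda_s=-\lambda_d$ of Ref.~\cite{GK} gives $\cD=0$, in
which case $\bar\psi=\psi$ and all asymmetries vanish. From now on let $\cD>0$.

Write $\psi=u+iv$ with $u$ and $v$ real. Since
$F=\|u\|^2-\|v\|^2+2i\langle u|v\rangle$ is real, $u$ and $v$ are orthogonal.
Therefore
\begin{equation}\label{normal}
\psi=t\cos\omega+ip\sin\omega,\qquad\bar\psi=t\cos\omega-ip\sin\omega,\qquad
\sin2\omega=\cD,
\end{equation}
with real orthonormal vectors $t$ and $p$ and $0<\omega\le\pi/4$. Expansions
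like Eq.~(\ref{seven}) describe the two-body components of the CP even vector
$t$, up to terms proportional to $\lambda_b$. The CP odd vector $p$ is unknown.

\section{Upper bound for CP violation}
A decay mode $a$ is defined by its content of strongly stable hadrons, so that
a resonance and its subsequent strong decay belong to the corresponding
multibody mode. There are finitely many modes. Their projectors $\Pi_a$ are
mutually orthogonal and add up to one. With $\psi_a=\Pi_a\psi$ and
$\bar\psi_a=\Pi_a\bar\psi$ we define
\begin{equation}\label{obs}
w_a=\frac{\Gamma_a+\bar\Gamma_a}{2\Gamma},\qquad
A_a=\frac{\Gamma_a-\bar\Gamma_a}{\Gamma_a+\bar\Gamma_a},\qquad
\cos\vartheta_a=\frac{|\langle\bar\psi_a|\psi_a\rangle|}
{\|\bar\psi_a\|\,\|\psi_a\|},
\end{equation}
where $\Gamma_a=\Gamma\|\psi_a\|^2$ and $\bar\Gamma_a=\Gamma\|\bar\psi_a\|^2$.
We omit modes with $w_a=0$ and assume $|A_a|<1$.

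We call $\sin\vartheta_a$ the shape asymmetry. It vanishes exactly if the
amplitudes of baryon and antibaryon agree up to a constant factor. For a decay
$1/2^+\to1/2^++0^-$, the vector $\psi_a$ consists of the $S$ and $P$ waves, and
its Bloch vector $n=(\alpha,\beta,\gamma)$ is formed by the Lee--Yang
parameters. The Bloch vector of $\bar\psi_a$ is
$\bar n=(-\bar\alpha,-\bar\beta,\bar\gamma)$. From
$\cos^2\vartheta_a=(1+n\cdot\bar n)/2$ one obtains
\begin{equation}\label{LY}
\sin^2\vartheta_a=\tfrac14\left[(\alpha+\bar\alpha)^2+(\beta+\bar\beta)^2
+(\gamma-\bar\gamma)^2\right].
\end{equation}
For multibody modes, $\vartheta_a$ also depends on the variation of the phase
across phase space and requires an amplitude analysis. We combine rate and
shape asymmetries into
\begin{equation}
Q_a=A_a^2+(1-A_a^2)\sin^2\vartheta_a,\qquad
z_a:=|\langle\bar\psi_a|\psi_a\rangle|=w_a\sqrt{1-Q_a}.
\end{equation}

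Two known ideas enter this section. The overlap of two states limits how well
any measurement can distinguish them~\cite{Wootters}, and exclusive amplitudes
can be bounded by inclusive ones, as is done for form factors~\cite{Boyd}.
Combined by means of Eq.~(\ref{D}), they lead to the following statement.

\medskip\noindent{\it For any strong $S$ matrix one has
\begin{equation}\label{region}
\sum_aw_aA_a=0,\qquad2\max_az_a-\sum_az_a\le\sqrt{1-\cD^2}\le\sum_az_a,
\end{equation}
and consequently
\begin{equation}\label{upper}
\sum_aw_aQ_a\le\cD^2.
\end{equation}
Conversely, let $\lambda_q$ and $G$ be given, and let every mode contain at
least two partial waves. Then all values of $(w_a,A_a,\vartheta_a)$ with
$\sum_aw_a=1$ that obey Eq.~(\ref{region}) are realised by some symmetric
unitary $S$ and real vectors $\psi_s$, $\psi_d$ with Gram matrix $G$.}

\medskip\noindent The proof has three steps.
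\begin{enumerate}
\item The first relation in Eq.~(\ref{region}) is the CPT sum rule
$\|\psi\|=\|\bar\psi\|$. The identity
$F=\sum_a\langle\bar\psi_a|\psi_a\rangle$ says that the lengths $F$ and $z_a$
form a closed polygon in the complex plane. Such a polygon exists if and only
if no length exceeds the sum of the others, which is the second relation.
\item Concavity of the square root gives
$F\le\sum_aw_a\sqrt{1-Q_a}\le(1-\sum_aw_aQ_a)^{1/2}$. This is
Eq.~(\ref{upper}).
\item For the converse, choose phases with $\sum_az_ae^{i\chi_a}=F$. In each
mode choose $\psi_a$ and $\bar\psi_a$ with squared norms $w_a(1\pm A_a)$ and
$\langle\bar\psi_a|\psi_a\rangle=z_ae^{i\chi_a}$, which is possible in two
dimensions. Their sums $\psi$ and $\bar\psi$ are unit vectors with overlap $F$.
Hence $(\psi+\bar\psi)/2$ and $(\psi-\bar\psi)/2i$ are orthogonal. Normalise
them, complete them to an orthonormal basis, and let $\Theta$ be complex
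conjugation in this basis. Then $\Theta\psi=\bar\psi$. Inverting
Eq.~(\ref{psi}) gives real $\psi_s$ and $\psi_d$. Their Gram matrix is $G$,
because the Gram matrix of $\psi$ and $\bar\psi$ is the prescribed one.
\end{enumerate}

The bound extends to differential distributions. Let $x$ be any set of Dalitz
variables, angles and final spins in the mode $a$, and let the parent have any
polarisation. By rotational invariance the distribution in $x$ is
$\langle\psi|E(x)|\psi\rangle$, with operators $E(x)\ge0$ on $\cH$ and
$\int E(x)dx=\Pi_a$. Write this distribution and the one for the CP mirrored
process as $g(x)(1\pm A(x))$. The Cauchy--Schwarz inequality gives
$|\langle\bar\psi|E(x)|\psi\rangle|\le g(x)\sqrt{1-A(x)^2}$. Integrating and
using concavity again, one finds $z_a\le w_a(1-\langle A^2\rangle_a)^{1/2}$, or
\begin{equation}\label{local}
\langle A^2\rangle_a:=\frac1{w_a}\int g(x)A(x)^2dx\le Q_a\le\frac{\cD^2}{w_a}.
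\end{equation}
Interfering resonances can thus produce a large local asymmetry only in a
region that contains few events.

\section{Lower bound from rescattering}
A nonzero $\cD$ does not by itself imply an observable effect. If $\bar\psi_a$
differs from $\psi_a$ only by a phase depending on $a$, all $Q_a$ vanish. We
now show that rescattering between the modes limits how much CP violation can
be hidden in such phases.

The vector $\Theta\bar\psi_b=\Theta\Pi_b\Theta\psi$ is the component of $\psi$
along the incoming states of the mode $b$. Therefore
\begin{equation}
R_{ab}=\frac{\langle\psi_a|\Theta\bar\psi_b\rangle}{\|\psi_a\|\,\|\bar\psi_b\|}
=\frac{\psi_a^\dagger S\bar\psi_b^*}{\|\psi_a\|\,\|\bar\psi_b\|}
\end{equation}
is the strong $S$ matrix element from mode $b$ to mode $a$, taken between the
wave packets selected by the decay. As shown below, the largest singular value
of $R$ is one. We assume at least two modes and denote the second largest
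singular value, counted with multiplicity, by $r$. For instance, $r=1$ if the
modes fall into two groups that do not scatter into each other.

\medskip\noindent{\it For any strong $S$ matrix one has
\begin{equation}\label{main}
\frac{1-r}2\,\cD^2\ \le\ \sum_aw_a\sin^2\vartheta_a\ \le\ \sum_aw_aQ_a
\ \le\ \cD^2.
\end{equation}
For every $\cD\in(0,1]$ and $r\in[0,1]$ there are examples in which both sums
equal the lower bound, and examples in which both equal the upper bound.}

\medskip\noindent The middle inequality follows from
$Q_a-\sin^2\vartheta_a=A_a^2\cos^2\vartheta_a$, and the last one is
Eq.~(\ref{upper}). For the first one we use the standard geometry of two
subspaces~\cite{Halmos}.
\begin{enumerate}
\item Let $U$ be spanned by the orthogonal vectors $\psi_a$, and $V$ by the
orthogonal vectors $\Theta\bar\psi_b$. Both spaces contain
$\psi=\sum_a\psi_a=\sum_b\Theta\bar\psi_b$. Let $U'$ and $V'$ be the orthogonal
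complements of $\psi$ in $U$ and $V$. The matrix $R$ represents the orthogonal
projection from $V$ to $U$, which fixes $\psi$ and maps $V'$ into $U'$. Hence
its largest singular value is one, and $r$ is the maximum of
$|\langle u|v\rangle|$ over unit vectors $u\in U'$ and $v\in V'$.
\item Projecting mode by mode, the squared distance of $\bar\psi$ from $U$ is
$\sum_a\|\bar\psi_a\|^2\sin^2\vartheta_a$. Since $\Theta$ preserves distances,
the squared distance of $\bar\psi$ from $V$ equals that of $\psi$ from the span
of the $\bar\psi_a$, which is $\sum_a\|\psi_a\|^2\sin^2\vartheta_a$. The two
add up to $2\sum_aw_a\sin^2\vartheta_a$.
\item Write $\bar\psi=F\psi+\cD\chi$ with a unit vector $\chi\perp\psi$. Let
$u$ and $v$ be the projections of $\chi$ onto $U'$ and $V'$, and put
$N=\|u\|^2+\|v\|^2$. The same two squared distances are $\cD^2(1-\|u\|^2)$ and
$\cD^2(1-\|v\|^2)$, so that
\begin{equation}
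2\sum_aw_a\sin^2\vartheta_a=\cD^2(2-N).
\end{equation}
\item By step~1, $\|u+v\|^2\le N+2r\|u\|\,\|v\|\le(1+r)N$. On the other hand,
$N=\langle\chi|u+v\rangle\le\|u+v\|$. Thus $N\le1+r$, which proves the bound.
\end{enumerate}

To attain the lower bound, take $\cH=\mathbb C^4$ with $\Theta$ given by
complex conjugation. Put $c^2=(1+r)/2$ and $s^2=(1-r)/2$, and define two modes
by $\Pi_\pm=(1\pm Z)/2$, where
\begin{equation}
Z=\begin{pmatrix}c\,\sigma_x&-is\\ is&-c\,\sigma_x\end{pmatrix},\qquad
\psi=\begin{pmatrix}\xi\\0\end{pmatrix},\qquad
\xi=\begin{pmatrix}\cos\omega\\ i\sin\omega\end{pmatrix}.
\end{equation}
The matrix $Z$ is Hermitian with $Z^2=1$. From $\xi^\dagger\sigma_x\xi=0$ one
has $w_\pm=1/2$ and $A_\pm=0$. The spaces $U'$ and $V'$ are spanned by the unit
vectors $Z\psi$ and $Z^*\psi$, whose overlap is $c^2-s^2=r$. From
$\xi^T\sigma_x\xi=i\cD$ one obtains
$\langle\bar\psi_\pm|\psi_\pm\rangle=(F\pm ic\cD)/2$. Therefore
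$Q_\pm=\sin^2\vartheta_\pm=s^2\cD^2$, as required.

To attain the upper bound, take $\cH=\mathbb C^2\otimes\mathbb C^4$ with
complex conjugation, the projectors $1\otimes\Pi_\pm$, and
$\psi=\xi\otimes(1,0,0,0)^T$. The same calculation gives $A_\pm=0$ and the same
$r$. Now $\cos\vartheta_\pm=\xi^T\xi=F$, so that
$Q_\pm=\sin^2\vartheta_\pm=\cD^2$.

\section{Extension to open sets of channels}
In practice one knows the CP even amplitudes $t_X$ and the block $S_X$ of the
$S$ matrix only on a subspace $X$ of outgoing states, such as the two-body and
some three-body partial waves. The bound of Ref.~\cite{PSV} takes $S_X$ to be
unitary. For two closed channels, $\sqrt{\det G}$ is the modulus of the
determinant of the $2\times2$ matrix of amplitudes. It is thus proportional to
the Omn\`es determinant used there, and Eq.~(\ref{D}) is the generalisation to
all channels. A nonunitary $S_X$ was treated by \L ukaszuk for the phase of a
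single form factor~\cite{Luk}. We solve the corresponding problem for CP
asymmetries.

Let $E_1,\ldots,E_m$ be bounded Hermitian operators on $X$, extended by zero to
$\cH$. We define their asymmetries $\Delta_i$ and a real symmetric matrix $K$ by
\begin{align}
\Delta_i&=\tfrac12\left(\langle\psi|E_i|\psi\rangle
-\langle\bar\psi|E_i|\bar\psi\rangle\right),\\
K_{ij}&=\tfrac12\re\left[(E_it_X)^\dagger(E_jt_X)
-(E_it_X)^\dagger S_X(E_jt_X)^*\right].\label{K}
\end{align}

\noindent{\it Whatever the channels outside $X$ are, the vector $\Delta$ lies
in the (possibly degenerate) ellipsoid
\begin{equation}\label{ellipsoid}
(y\cdot\Delta)^2\le\cD^2\,y^TKy\qquad\mbox{for all }y\in\mathbb R^m.
\end{equation}
If $\dim\cH\ge m+2$, every point of this ellipsoid occurs for some real unit
vector $p\perp t$, even if $t$ and the whole matrix $S$ are held fixed.}

\medskip\noindent The condition on the dimension holds as soon as one
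three-body mode is open. The proof again has three steps.
\begin{enumerate}
\item The vectors $v_i=(E_it-\Theta E_it)/2i$ are real. For every real vector
$e$ one has $\langle e|v_i\rangle=\im\langle e|E_i|t\rangle$. In particular
$v_i\perp t$, and Eq.~(\ref{normal}) gives
$\Delta_i=\cD\im\langle p|E_i|t\rangle=\cD\langle p|v_i\rangle$.
\item Using $\langle a|\Theta b\rangle=\langle b|\Theta a\rangle$, one finds
$\langle v_i|v_j\rangle=\frac12\re[\langle E_it|E_jt\rangle
-\langle E_it|\Theta E_jt\rangle]$. By Eq.~(\ref{theta}) this is $K_{ij}$,
because $E_it\in X$. The Cauchy--Schwarz inequality for $p$ and $\sum_iy_iv_i$
gives Eq.~(\ref{ellipsoid}).
\item Conversely, if Eq.~(\ref{ellipsoid}) holds, then
$\sum_iy_iv_i\mapsto y\cdot\Delta/\cD$ is a well defined linear form of norm at
most one on the real span of the $v_i$. It is the scalar product with a vector
$p_0$ in this span, with $\|p_0\|\le1$. Adding a suitable real vector
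orthogonal to $t$ and to all $v_i$ gives the required unit vector $p$.
\end{enumerate}

As a first application, let $X$ consist of the $S$ and $P$ waves of one
two-body mode, with CP even amplitudes $t_S$ and $t_P$ supplied for instance by
the tensor invariant approach. By parity, $S_X={\rm diag}(S_S,S_P)$ with
$S_\ell=\eta_\ell e^{2i\delta_\ell}$ and $\eta_\ell\le1$. The rate and its
products with $\alpha$, $\beta$ and $\gamma$ correspond to $E=1$, $\sigma_x$,
$\sigma_y$ and $\sigma_z$. With $\tau=|t_S|^2+|t_P|^2$, the largest possible
asymmetries are $|\Delta_i|=\cD\sqrt{K_{ii}}$, where
\begin{align}
K_{11}=K_{\gamma\gamma}&=\tfrac12\left[\tau
-\re(S_St_S^{*2}+S_Pt_P^{*2})\right],\nonumber\\
K_{\alpha\alpha}=\tau-K_{\beta\beta}&=\tfrac12\left[\tau
-\re(S_St_P^{*2}+S_Pt_S^{*2})\right].
\end{align}
For $\Xi_c^0\to pK^-$, the only scattering data needed are two partial waves of
$K^-p\to K^-p$ at the $\Xi_c^0$ mass.

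As a second application we bound the error of the closure assumption. Let $\Pi$
project onto $X$, and let $\Pi'=\Theta\Pi\Theta$. The largest probability for
scattering out of $X$ is
$\varepsilon=\|1-S_X^\dagger S_X\|=\|(1-\Pi)\Pi'\|^2$. Conjugating with
$\Theta$ and taking the adjoint shows that $\|\Pi(1-\Pi')\|^2=\varepsilon$ as
well. For $E=\Pi$ the vector of step~1 obeys
\begin{equation}
2iv=(\Pi-\Pi')t=\Pi(1-\Pi')t-(1-\Pi)\Pi't.
\end{equation}
The two terms are orthogonal, so that
$4K\le\varepsilon\|(1-\Pi')t\|^2+\varepsilon\|\Pi't\|^2=\varepsilon$. In
addition, Eqs.~(\ref{region}) and~(\ref{upper}) can be applied to the two
projectors $\Pi$ and $1-\Pi$. With $w_X$ and $A_X$ defined as in
Eq.~(\ref{obs}), the two results combine to
\begin{equation}\label{leak}
|A_X|\le\frac{\cD}{2w_X}\sqrt{\min\{\varepsilon,\ 4w_X(1-w_X)\}}.
\end{equation}
For $\varepsilon=0$ this is the sum rule $A_X=0$ of closed channel models.

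The square root of $\varepsilon$ cannot be improved. Take $\mathbb C^2$ with
complex conjugation, and let $X$ be spanned by $(a,-ib)^T$, where $a^2+b^2=1$,
$S_X=a^2-b^2=\eta$ and $\varepsilon=4a^2b^2$. For any real orthonormal $t$ and
$p$ one finds $|\Delta|=\cD|ab(p_1t_2-p_2t_1)|=\cD\sqrt\varepsilon/2$. As this
pair is rotated, $w_X$ takes every value between $(1-\eta F)/2$ and
$(1+\eta F)/2$. Closure is therefore a delicate assumption for channels that
carry a small part of the width. For $w_X=5\%$ and small $\cD$, a leakage
probability of $1\%$ already allows $|A_X|=\cD$ in place of zero.

\section{Indications for the size of the asymmetries}
To estimate $\cD$, we write
$\lambda_s\lambda_d^*=-|\lambda_s\lambda_d|e^{\pm i\phi}$, where
$\phi\approx6.5\times10^{-4}$~\cite{PDG}, and define
\begin{equation}
x_q=|\lambda_q|\sqrt{G_{qq}},\qquad\rho=\frac{G_{sd}}{\sqrt{G_{ss}G_{dd}}},
\qquad\kappa=\frac{1+\rho}{1-\rho}.
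\end{equation}
Using $x_s^2+x_d^2\ge2x_sx_d\cos\phi$, Eq.~(\ref{D}) gives the exact inequality
\begin{equation}\label{kappa}
\cD=\frac{2x_sx_d\sqrt{1-\rho^2}\,\sin\phi}{x_s^2+x_d^2-2\rho x_sx_d\cos\phi}
\le\sqrt\kappa\,\tan\phi.
\end{equation}
Thus $\cD$ can be much larger than $\phi$ only if $c\to us\bar s$ and
$c\to ud\bar d$ create almost the same hadronic state, $\rho\approx1$. This is
a precise form of the expectation of Atwood and Soni that inclusive charm
asymmetries stay near the quark level value~\cite{AS}.

The remaining estimates rest on two assumptions that we do not prove. The first
is quark--hadron duality for $G$. In the heavy quark expansion, $G_{sd}$ is the
discontinuity of the forward matrix element of $O_s^\dagger$ and $O_d$. For the
current--current operators, both $s$ fields sit at one vertex and both $d$
fields at the other. Without hard gluons, the charm momentum $k$ must therefore
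pass through a single $u$ quark line. Its expansion in soft fields is singular
only at $k^2=0$ and has no discontinuity at $k^2=m_c^2$. Penguin operators
contribute from order $\alpha_s$ on. Hence $G_{sd}$ vanishes at order
$\alpha_s^0$ in every order of $1/m_c$, including the large $W$ exchange and
Pauli interference terms. One expects $\kappa=1+O(\alpha_s)$, but we keep
$\kappa$ explicit.

The second assumption is $U$ spin symmetry for inclusive widths, which we use
in place of a measurement of the SCS branching fraction $\cB_{\rm SCS}$. For
$\lambda_b=0$ the nonleptonic Hamiltonian is a $U$ spin triplet with
coefficients of modulus $\cos^2\theta_C$, $\sqrt2\sin\theta_C\cos\theta_C$ and
$\sin^2\theta_C$. Summed over a multiplet of parents, the three components have
equal inclusive strength by Schur's lemma. The SCS share of the summed
nonleptonic width is thus $2\sin^2\theta_C\cos^2\theta_C\approx0.096$. The
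$\Xi_c^0$ is a singlet, while $\Lambda_c^+$ and $\Xi_c^+$ form a doublet with
equal SCS widths. We bound nonleptonic widths by total widths and use the
lifetimes $203\,{\rm fs}$ of the $\Lambda_c^+$ and $453\,{\rm fs}$ of the
$\Xi_c^+$~\cite{PDG}. With $\cB_a=w_a\cB_{\rm SCS}$, Eqs.~(\ref{upper}),
(\ref{leak}) and~(\ref{kappa}) then give the upper limits in
Table~\ref{limits}.

\begin{table}[ht]\begin{center}
\begin{tabular}{c|ccc}
&$\cB_{\rm SCS}$&$\sum_a\cB_aQ_a$&$|\cB_X-\bar\cB_X|$\\\hline
$\Lambda_c^+$&$0.070$&$2.9\times10^{-8}\kappa$&$4.5\times10^{-5}\sqrt\kappa$\\
$\Xi_c^+$&$0.155$&$6.6\times10^{-8}\kappa$&$1.0\times10^{-4}\sqrt\kappa$\\
$\Xi_c^0$&$0.096$&$4.1\times10^{-8}\kappa$&$6.2\times10^{-5}\sqrt\kappa$
\end{tabular}
\caption{\label{limits}Upper limits for exact $U$ spin. Here $X$ is any set of
SCS final states.}
\end{center}\end{table}

These limits bear on the aims of Ref.~\cite{GCN} as follows:
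\begin{itemize}
\item For $\Xi_c^+\to pK^-\pi^+$ with the central value
$\cB=0.62\%$~\cite{PDG}, which is uncertain by about one half,
Eq.~(\ref{local}) gives
$\langle A^2\rangle^{1/2}\le3.3\times10^{-3}\sqrt\kappa$. A value of $1\%$
would require $\rho\gtrsim0.8$ or new physics. For
$\Lambda_c^+\to p\pi^+\pi^-$ with $\cB=0.46\%$ the limit is
$2.5\times10^{-3}\sqrt\kappa$.
\item For the $\Xi_c^0$, $U$ spin gives $G_{ss}=G_{dd}$ and hence
$\cD\approx\sqrt\kappa\,\phi$, provided that $1-\rho\gg\phi^2$.
Eq.~(\ref{main}) becomes
\begin{equation}
4.6\times10^{-4}\sqrt{(1-r)\kappa}\ \lesssim\
\Big(\sum_aw_a\sin^2\vartheta_a\Big)^{1/2}
\lesssim\ 6.5\times10^{-4}\sqrt\kappa.
\end{equation}
\item For the two-body $\Xi_c^0$ modes in Table~II of Ref.~\cite{HeLiu},
counting both $K_S$ and $K_L$, the central values give
$\sum\cB_a=6.5\times10^{-3}$ and
$\sum\cB_a[A_a^2+(\alpha+\bar\alpha)^2/4]=2.7\times10^{-9}$. Both numbers are
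about $7\%$ of our limits for $\kappa=1$. These predictions are allowed, and
their mean square asymmetry is about the largest that all modes could share.
\item The last column of Table~\ref{limits} limits the CP odd yield per decay
that a baryogenesis scenario can draw from these Standard Model decays.
\end{itemize}

\section{Conclusions}
We have bounded CP violation in SCS decays of charmed baryons from above and
from below, for any multiplicity and any rescattering. Eq.~(\ref{region})
describes all possible patterns of rate and shape asymmetries,
Eq.~(\ref{main}) confines their mean square to within a factor $2/(1-r)$, and
Eq.~(\ref{ellipsoid}) removes the need for a closed set of channels. The bounds
are optimal for the input used, namely unitarity and time reversal at the mass
of the parent, together with the matrix $G$. Further symmetries or analyticity
may narrow them. The following questions remain open:
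\begin{itemize}
\item a determination of $\rho$ that does not rely on duality, for instance on
the lattice,
\item the value of $r$, without which the lower bound is not yet a numerical
prediction,
\item the evaluation of $K$ from fitted amplitudes ${\cal T}_j$ and measured
meson--baryon partial waves.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{GCN} S.~Groote, A.~Chatterjee and M.~Naeem, ``Decay and structure of
heavy flavour,'' arXiv:2603.18098.
\bibitem{GK} S.~Groote and J.~G.~K\"orner, Eur.\ Phys.\ J.\ C {\bf82} (2022)
297, arXiv:2112.14599.
\bibitem{LHCb} R.~Aaij {\it et al.} (LHCb), ``Observation of the doubly charmed
baryon $\Xi_{cc}^+$ with the LHCb Run~3 detector,'' arXiv:2603.28456.
\bibitem{HeLiu} X.-G.~He and C.-W.~Liu, ``Large CP violation in charmed baryon
decays,'' arXiv:2404.19166.
\bibitem{XSH} Z.-P.~Xing, J.~Sun and X.-G.~He, ``Decoding weak phase amplitudes
in charmed baryon decays,'' arXiv:2601.08502.
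\bibitem{LaiWang} Y.-X.~Lai and D.~Wang, ``Topological diagrams of $\Omega_c^0$
decays in the $SU(3)_F$ limit,'' arXiv:2608.12742.
\bibitem{PSV} A.~Pich, E.~Solomonidi and L.~Vale Silva, ``Implications of
two-channel rescattering for charm CP violation from precise dispersive data,''
arXiv:2608.21212; see also Phys.\ Rev.\ D {\bf108} (2023) 036026.
\bibitem{MP} A.~Mohamed and M.~L.~Piscopo, ``Enhanced Standard Model bound on
charm CP violation from QCD penguins,'' arXiv:2609.16219.
\bibitem{BBL} G.~Buchalla, A.~J.~Buras and M.~E.~Lautenbacher, Rev.\ Mod.\
Phys.\ {\bf68} (1996) 1125.
\bibitem{Watson} K.~M.~Watson, Phys.\ Rev.\ {\bf95} (1954) 228;
L.~Wolfenstein, Phys.\ Rev.\ D {\bf43} (1991) 151; for charm, E.~Franco,
S.~Mishima and L.~Silvestrini, arXiv:1203.3131.
\bibitem{Wootters} W.~K.~Wootters, Phys.\ Rev.\ D {\bf23} (1981) 357;
C.~A.~Fuchs and J.~van de Graaf, IEEE Trans.\ Inf.\ Theory {\bf45} (1999) 1216.
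\bibitem{Boyd} C.~G.~Boyd and I.~Z.~Rothstein, ``Bounding heavy meson form
factors using inclusive sum rules,'' arXiv:hep-ph/9607418.
\bibitem{Halmos} P.~R.~Halmos, Trans.\ Amer.\ Math.\ Soc.\ {\bf144} (1969) 381.
\bibitem{Luk} L.~\L ukaszuk, Phys.\ Lett.\ B {\bf47} (1973) 51; S.~Eidelman and
L.~\L ukaszuk, arXiv:hep-ph/0311366.
\bibitem{PDG} S.~Navas {\it et al.} (Particle Data Group), Phys.\ Rev.\ D
{\bf110} (2024) 030001.
\bibitem{AS} D.~Atwood and A.~Soni, ``Searching for the origin of CP violation
in Cabibbo suppressed D-meson decays,'' arXiv:1211.1026.
\end{thebibliography}

\end{document}
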